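\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{^\mathsf{T}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Removing Leaks from Compartmental Models}
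\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Removing a leak from an identifiable linear compartmental model was conjectured to preserve identifiability, but a computer search has shown that it need not. Here we study which placements of inputs, outputs and leaks guarantee that it does on every strongly connected graph. We give a complete answer, along with the exact worst-case loss, whenever the removed leak does not lie at an output. We also give a complete answer for models with one input and one output, and for models with one leak and one output.
\end{abstract}

\maketitle

\section*{Introduction}

A {\bf linear compartmental model} describes a substance that flows at unknown rates along the edges of a directed graph. The substance is injected at a set $\In$ of vertices, measured at a set $\Out$, and lost to the environment at a set $L$ of {\em leaks}. The following model, with $\In=L=\{1\}$ and $\Out=\{2\}$, will accompany us through the paper.

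\begin{center}
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,minimum size=7mm}]
\node[v] (1) at (0,0) {$1$};
\node[v] (2) at (2.8,0) {$2$};
\node[v] (3) at (2.8,-1.9) {$3$};
\node[v] (4) at (0,-1.9) {$4$};
\draw[->] (1)--(2); \draw[->] (2)--(3); \draw[->] (3)--(4);
\draw[->] (4)--(1); \draw[->] (3)--(1); \draw[->] (4)--(2);
\draw[->] (-1.3,0) node[left]{in} -- (1);
\draw[->] (1) -- (0,1) node[above]{leak};
\draw[dashed] (2) -- (4.1,0) node[right]{out};
\end{tikzpicture}
\end{center}

\noindent Such models are standard tools in pharmacokinetics, ecology and cell biology. Before fitting one to data, it is necessary to know whether it is {\em identifiable}, i.e., whether perfect measurements determine generic rates up to finitely many choices \cite{BA}. Software can decide this for a given small model \cite{survey}. In practice, however, the graph is often uncertain, and so one seeks operations which preserve identifiability regardless of the graph.

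Removing a leak is a natural candidate, since it leaves one fewer rate to be found. Gross, Harrington, Meshkat and Shiu asked whether this operation always preserves identifiability, and conjectured that it does for strongly connected models with an input and exactly one leak \cite[Question 5.2 and Conjecture 4.5]{GHMS}. Gogishvili found counterexamples by searching through small models \cite{Gog}. This leaves the problem of determining when the operation can be trusted, and how much can be lost when it cannot.

\subsection*{This Paper}
All of our graphs are strongly connected, and all of our models have at least one input and one output. We write $T=\In\cup\Out$ for the set of {\em terminals}. A {\bf placement} consists of finite sets $\In,\Out,L$ and a distinguished leak $\ell\in L$. We call it {\bf safe} if, on every graph whose vertices include $T\cup L$, identifiability with leak set $L$ implies identifiability with leak set $L-\{\ell\}$. We measure failure by the {\em defect} of a model, which is the dimension of the set of rates that produce the same measurements as a given generic choice.

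Our first main result classifies the safe placements in which $\ell$ is not an output.

\begin{theorem*}[A]
Set $m=|T|-|L|$. If a model is identifiable, then $m\geq 0$, and removing any of its leaks produces a model of defect at most $m$. Conversely, for every placement with $\ell\notin\Out$ and $m\geq 1$, there is a graph on which the model is identifiable and on which removing $\ell$ produces defect exactly $m$. Thus, a placement with $\ell\notin\Out$ is safe if and only if $|L|\geq|T|$.
\end{theorem*}

\noindent In particular, arbitrarily many degrees of freedom may become invisible when a single rate is set to zero. Our second main result shows that leaks at outputs behave differently.

\begin{theorem*}[B]
Removing a leak $\ell\in\Out$ from an identifiable model preserves identifiability in each of the following cases:
\begin{enumerate}
\item $\ell$ is an input, or there is an edge from $\ell$ to an input;
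\item $\ell$ is the only leak, and every output other than $\ell$ is an input.
\end{enumerate}
\end{theorem*}

Together, these theorems show that a placement with one input and one output is unsafe precisely when the input differs from the output, there is only one leak, and that leak is not at the output. They also determine the exact range of validity of the conjecture from \cite{GHMS} for single-output models: it holds if the output is the leak or the only input, and fails for every other placement. We do not classify all placements with $\ell\in\Out$; those which remain are listed in \S\ref{sec:class}.

The proofs rest on a vector space $\fh$ of infinitesimal changes of basis which depends on the graph and the terminals, but not on the leaks. The defect for each leak set is the dimension of the kernel of a small linear map built from $\fh$ and a resolvent. This allows us to compare different leak sets directly.

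\subsection*{Related Work}
Adding one leak to an identifiable strongly connected model without leaks preserves identifiability \cite[Theorem 4.3]{GHMS}. The reverse operation was shown to be safe when a single compartment is the only input, output and leak \cite[Proposition 4.6]{GHMS}; see also \cite[Corollary 4.2]{BM}. It has been verified for catenary, cycle and mammillary families in \cite{GOS}. Chan, Johnston, Shiu, Sobieska and Spinner studied models with one input and one output, and proved that adding a leak cannot repair a model which has more parameters than coefficients \cite[Theorem 3.2]{CJSSS}. The inequality $m\geq0$ appears in \cite[Theorem 6.1]{BM} for models with one input or one output. The database of \cite{Gog} covers models with up to four compartments, so we claim no novelty for the model drawn above.

Testing identifiability through changes of basis is classical \cite{GW,WL}, and Lemma \ref{lem:gauge} is the infinitesimal form of that method. Baaijens and Draisma used commutators in this way for models with a single terminal and leaks everywhere \cite{BD}, following the study of diagonal rescalings by Meshkat and Sullivant \cite{MS}. The relation between disjoint paths and minors of a resolvent, which we use in \S\ref{sec:unobs}, is also well known \cite{vdW}, as is the invariance under output feedback that underlies the first part of Theorem (B).

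\subsection*{Organisation}
In \S\ref{sec:models} we define models and their defects. In \S\ref{sec:gauge} we introduce the space $\fh$, and in \S\ref{sec:balance} we use it to compute defects and obtain the upper bound in Theorem (A). The graphs which attain this bound are constructed in \S\ref{sec:unobs}. Theorem (B) is proved in \S\ref{sec:obs}, and \S\ref{sec:class} assembles the resulting classification.

\section{Compartmental Models and Identifiability}\label{sec:models}

Let $G$ be a strongly connected directed graph without loops or parallel edges, whose vertex set $V$ has size $n$. Fix nonempty subsets $\In,\Out\subset V$. We write $e_v$ for the standard column vectors, $E_{vw}=e_ve_w\T$ for the matrix units, and $\one$ for the row vector of ones. For $L\subset V$, the space of row vectors supported on $L$ is denoted $\C^L$. Scalars stand for multiples of the identity matrix.

Let $\cA$ be the space of complex $V\times V$ matrices $A$ for which $A_{vw}=0$ unless $v=w$ or $w\to v$ is an edge. The {\bf compartmental matrices} with leak set $L$ form the subspace
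\[
\cC_L:=\{A\in\cA\mid \one A\in\C^L\}.
\]
The flow rates $a_{vw}=A_{vw}$ for edges $w\to v$ and the leak rates $a_{0k}=-\one Ae_k$ for $k\in L$ are linear coordinates on $\cC_L$. The associated model is the system $\dot x=Ax+u$, where $u$ is supported on $\In$ and the coordinates of $x$ in $\Out$ are observed. Its input-output equations are determined by the polynomials
\[
\chi(s):=\det(s-A)\qquad\text{and}\qquad N_{oi}(s):=e_o\T\adj(s-A)\,e_i
\]
for $o\in\Out$ and $i\in\In$. Let $\Phi$ be the polynomial map on $\cA$ that lists all their coefficients.

\begin{definition}
The {\bf defect} $\df(L)$ is the dimension of the kernel of the differential of $\Phi|_{\cC_L}$ at a generic point. The model $(G,\In,\Out,L)$ is {\bf identifiable} if $\df(L)=0$.
\end{definition}

This is the usual criterion for generic local identifiability of a strongly connected model with an input; see \cite[Proposition 2]{MSE} and \cite[Corollary 3.2]{OPT}. Positive real rates are Zariski dense in $\cC_L$, so nothing is lost by working over $\C$.

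\begin{example}\label{ex:run}
Consider the model from the Introduction, and write $d_v=A_{vv}$. We have
\[
N_{21}(s)=a_{21}(s-d_3)(s-d_4)\qquad\text{and}\qquad \chi(s)=\prod_{v=1}^4(s-d_v)-a_{32}(\kappa_1s+\kappa_0),
\]
where
\[
\kappa_1=a_{21}a_{13}+a_{24}a_{43}\qquad\text{and}\qquad \kappa_0=a_{21}d_3d_4+a_{01}a_{24}a_{43}.
\]
The polynomial $N_{21}$ gives $a_{21}$ and the set $\{d_3,d_4\}$. Evaluating $\chi$ at these two points gives $a_{32}\kappa_1$ and $a_{32}\kappa_0$, and hence the set $\{d_1,d_2\}$. Up to finitely many choices, we therefore know $a_{32}=-d_2$ and $a_{01}=-d_1-a_{21}$. Now $\kappa_0$ gives $a_{24}a_{43}$, then $\kappa_1$ gives $a_{13}$, and the remaining rates follow from $d_3$ and $d_4$. So this model is identifiable. Without the leak, all coefficients are functions of the five quantities $a_{21},a_{32},d_3,d_4,\kappa_1$, whereas there are six rates.
\end{example}

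We call $A\in\cA$ {\bf regular} if it has $n$ distinct eigenvalues and none of its left or right eigenvectors has a zero entry. Given distinct eigenvalues, the second condition says that every $e_v$ is a cyclic vector for both $A$ and $A\T$. Thus, regularity is a Zariski open condition.

\begin{lemma}\label{lem:regular}
A generic matrix in $\cA$ is regular.
\end{lemma}
\begin{proof}
It suffices to find one regular matrix. Let $P\in\cA$ be the adjacency matrix of $G$, let $D$ be diagonal with distinct entries $d_v$, and consider $D+\epsilon P$ for small $\epsilon$. For each $w$ there is an analytic eigenvalue $\lambda=d_w+O(\epsilon)$ with an analytic eigenvector $x=e_w+O(\epsilon)$. Let $k$ be the distance from $w$ to $v$. Using $(\lambda-d_v)x_v=\epsilon(Px)_v$ and induction on the power of $\epsilon$, we obtain
\[
x_v=\epsilon^k\sum_\pi\ \prod_{z\in\pi-\{w\}}\frac{1}{d_w-d_z}+O(\epsilon^{k+1}),
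\]
where $\pi$ ranges over the shortest paths from $w$ to $v$. Distinct shortest paths have distinct vertex sets, so this sum is nonzero for generic $D$. The same argument applies to the transpose. Hence $D+\epsilon P$ is regular for generic $D$ and small $\epsilon\neq0$.
\end{proof}

\section{The Gauge Space}\label{sec:gauge}

We begin by describing the kernel of the differential of $\Phi$ on the whole of $\cA$, with no reference to leaks. As usual, $[X,A]=XA-AX$.

\begin{definition}
The {\bf gauge space} $\fg(A)$ of $A\in\cA$ consists of all $V\times V$ matrices $X$ satisfying
\[
[X,A]\in\cA,\qquad Xe_i=0\ \text{ for } i\in\In,\qquad e_o\T X=0\ \text{ for } o\in\Out.
\]
The {\bf reduced gauge space} $\fh(A)\subset\fg(A)$ consists of those $X$ whose diagonal is zero. We write $h$ for the dimension of $\fh(A)$ at a generic $A$.
\end{definition}

Let $\fd$ be the space of diagonal matrices that vanish at the terminals. Then $\fd\subset\fg(A)$, and the diagonal part of every $X\in\fg(A)$ lies in $\fd$. Therefore,
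\begin{equation}\label{eq:split}
\fg(A)=\fh(A)\oplus\fd.
\end{equation}

\begin{lemma}\label{lem:gauge}
If $A$ is regular, then $X\mapsto[X,A]$ is an isomorphism from $\fg(A)$ to the kernel of the differential of $\Phi$ at $A$.
\end{lemma}
\begin{proof}
Put $R(s)=(s-A)^{-1}$, so that $N_{oi}=\chi\cdot e_o\T R\,e_i$. For any matrix $X$, the derivative of $\chi$ in the direction $[X,A]$ is zero, and that of $R$ is $R[X,A]R=[X,R]$. Thus, the derivative of $N_{oi}$ in this direction vanishes if and only if
\begin{equation}\label{eq:transfer}
e_o\T XR(s)e_i=e_o\T R(s)Xe_i\quad\text{for all } s.
\end{equation}
Both sides are zero for $X\in\fg(A)$, so our map lands in the kernel. It is injective, because a matrix that commutes with $A$ and kills a cyclic vector is zero.

Now let $\delta\in\cA$ lie in the kernel. The eigenvalues of $A$ are simple and have zero derivative along $\delta$. So $\delta$ has zero diagonal in an eigenbasis of $A$, and hence $\delta=[X,A]$ for some $X$. Fix an input $i$. Since $e_i$ is cyclic, we may subtract a polynomial in $A$ from $X$ to arrange $Xe_i=0$. The vectors $R(s)e_i$ span the whole space, so \eqref{eq:transfer} gives $e_o\T X=0$ for every output $o$. The rows $e_o\T R(s)$ also span, so a second application of \eqref{eq:transfer} gives $Xe_{i'}=0$ for every input $i'$.
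\end{proof}

\section{Defects via Resolvents}\label{sec:balance}

The spaces $\cC_L$ are generally proper subspaces of $\cA$, and a generic point of one is a special point of another. In order to compare them, we allow the compartments to be rescaled and the spectrum to be shifted.

\begin{definition}
An {\bf $L$-balance} is a triple $(A,t,r)$, where $A\in\cA$, $t\in\C$, and $r$ is a row vector without zero entries such that $r(t-A)\in\C^L$. We denote the variety of $L$-balances by $\cB_L$, and set
\[
K_L(A,t,r):=\{X\in\fg(A)\mid r[X,A]\in\C^L\}.
\]
\end{definition}

\begin{proposition}\label{prop:min}
The variety $\cB_L$ is irreducible, and its projection to $\cA$ is dominant. The minimum of $\dim K_L$ over $\cB_L$ is attained on a dense open subset, and it equals $\df(L)$.
\end{proposition}
\begin{proof}
Let $\Delta$ be the diagonal matrix with entries $r_v$, and write $A=t+\Delta^{-1}A_0\Delta$. Then $r(t-A)=-\one A_0\Delta$, so $(A,t,r)\mapsto(A_0,t,r)$ is an isomorphism
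\[
\cB_L\simeq\cC_L\times\C\times(\C^*)^V.
\]
This gives irreducibility. Any regular $A$, together with an eigenvalue and a corresponding left eigenvector, forms an $L$-balance; so the projection is dominant by Lemma \ref{lem:regular}.

The space $K_L$ is cut out by linear equations whose coefficients are polynomials in $(A,r)$. Its dimension is therefore minimal on a dense open subset. For a generic balance, $A$ is regular, and hence so is $A_0$. The map $X\mapsto\Delta X\Delta^{-1}$ identifies $K_L(A,t,r)$ with
\[
\{X\in\fg(A_0)\mid [X,A_0]\in\cC_L\}.
\]
By Lemma \ref{lem:gauge}, this is isomorphic to the kernel of the differential of $\Phi|_{\cC_L}$ at $A_0$.
\end{proof}

When $L$ is empty, $t$ is an eigenvalue of $A$. When $L$ is nonempty, the balances for which $t$ is not an eigenvalue have the form
\[
r=cR,\qquad\text{where } R=(t-A)^{-1}\text{ and } c\in\C^L.
\]
Such balances exist: if $A$ is the adjacency matrix and $t$ is large and positive, then every entry of $R$ is positive. Hence $(A,t,c)$ identifies a dense open subset of $\cB_L$ with a dense open subset of $\cA\times\C\times\C^L$. We now eliminate the summand $\fd$ from \eqref{eq:split}.

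\begin{proposition}\label{prop:theta}
Let $(A,t,r)$ be an $L$-balance.
\begin{enumerate}
\item If $t$ is not an eigenvalue of $A$, then $K_L(A,t,r)$ is isomorphic to the kernel of
\[
\Theta_L:\fh(A)\oplus\C^L\to\C^T,\qquad (X,w)\mapsto\big(rX-cXR-wR\big)\big|_T.
\]
\item If $L$ is empty and $A$ is regular, then $K_L(A,t,r)$ is isomorphic to
\[
\{X\in\fh(A)\mid rXe_v=0\text{ for all } v\in\Out-\In\}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Since $r$ has no zero entries, $D\mapsto rD$ is a bijection from $\fd$ to the space of rows that vanish on $T$. Write $Y\in\fg(A)$ as $X+D$ with $X\in\fh(A)$ and $D\in\fd$.

For (1), note that
\[
r[Y,A]=cY-rY(t-A).
\]
Multiplying by $R$, we see that $Y$ lies in $K_L$ if and only if $rY-cYR\in\C^LR$. As $cD$ lies in $\C^L$, this holds if and only if
\[
rX-cXR-wR=-rD
\]
for some $w\in\C^L$. Such a $w$ is unique, and $(X,w)$ lies in $\ker\Theta_L$. Conversely, each pair in $\ker\Theta_L$ determines a unique $D\in\fd$ satisfying this equation.

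For (2), we have $r[Y,A]=-rY(t-A)$. Since $t$ is a simple eigenvalue, this vanishes if and only if $rY$ is a multiple of $r$. Evaluating at an input shows that the multiple must be zero. So the condition is $rX=-rD$, which has a (unique) solution $D$ precisely when $rX$ vanishes on $T$. Its vanishing on $\In$ is automatic.
\end{proof}

We obtain the first half of Theorem (A).

\begin{corollary}\label{cor:upper}
If $L$ is nonempty and $\df(L)=0$, then for every $L'\subset L$ we have
\[
\df(L')\leq h\leq|T|-|L|.
\]
\end{corollary}
\begin{proof}
The map $\Theta_L$ is injective for generic $(A,t,c)$. This gives $h+|L|\leq|T|$. It also shows that $w\mapsto(wR)|_T$ is injective on $\C^L$, and hence on $\C^{L'}$, for generic $(A,t)$. If $L'$ is nonempty, it follows that $\ker\Theta_{L'}$ projects injectively to $\fh(A)$ at a generic $L'$-balance. If $L'$ is empty, the bound $\df(L')\leq h$ follows from Proposition \ref{prop:theta}(2).
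\end{proof}

\begin{example}
In the running example, $E_{14}$ lies in $\fh(A)$. Its columns at the terminals are zero, so it contributes to the defect when there is no leak. With a leak at vertex $1$, we have
\[
\Theta_{\{1\}}(xE_{14},\,ye_1\T)=-\big(xc_1e_4\T R+ye_1\T R\big)\big|_{\{1,2\}}.
\]
The leak detects $E_{14}$ because rows $1$ and $4$ of $R$ are generically independent on the terminals.
\end{example}

\section{Unobserved Leaks}\label{sec:unobs}

Fix a placement with $\ell\notin\Out$ and $m=|T|-|L|\geq1$, and fix an output $o$. Our goal is to build a graph whose reduced gauge space consists of $m$ copies of the element from the preceding example, all of which are detected by $\ell$ alone.

\subsection{The construction}
Introduce new vertices $p_1,\ldots,p_m$, $q_1,\ldots,q_m$ and $z$. Let $M$ be the number of vertices named so far, including those of $T\cup L$, and introduce $M$ further vertices $b_1,\ldots,b_M$. Choose a bijection
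\[
\mu:T\to L\cup\{p_1,\ldots,p_m\}
\]
that fixes $T\cap L$ pointwise and satisfies $\mu(o)\neq\ell$. This is possible: if $o\in L$ then $\mu(o)=o\neq\ell$, and otherwise we may take $\mu(o)=p_1$. The {\em block} of a terminal $v$ is the list $(v)$ if $\mu(v)=v$, and the list $(v,\mu(v))$ otherwise. Distinct blocks are disjoint.

Concatenate the blocks so that the one starting with $o$ comes first and the one ending with $\ell$ comes last. Insert $b_1,\ldots,b_M$ immediately after $o$, and insert $z$ immediately before $\ell$. Number the $p_j$ in order of their appearance in this list.

\begin{definition}\label{def:graph}
Let $\gamma_0$ be the directed cycle that traverses the above list and closes with $\ell\to o$. The graph $G$ is obtained from $\gamma_0$ by adding, for each $j$, the vertex $q_j$ and the four edges
\[
p_j\to q_j,\qquad p_j\to\ell,\qquad q_j\to\ell,\qquad q_j\to o.
\]
\end{definition}

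This graph is strongly connected and has $2M$ vertices. Its simple cycles are $\gamma_0$ and, for each $j$, the three cycles that follow $\gamma_0$ from $o$ to $p_j$ and then return by
\[
\gamma_j:\ p_j\to\ell\to o,\qquad \gamma_j':\ p_j\to q_j\to\ell\to o,\qquad \gamma_j'':\ p_j\to q_j\to o.
\]
Each of them contains $o$ and all of the $b_k$. Write $d_v=A_{vv}$, and let $\omega(\gamma)$ be the product of the entries of $A$ along a path or cycle $\gamma$. Since no two cycles are disjoint, expanding the determinant gives $\chi=\Pi-\Omega$, where
\begin{equation}\label{eq:chi}
\Pi(s)=\prod_{v\in V}(s-d_v)\qquad\text{and}\qquad \Omega(s)=\sum_\gamma\omega(\gamma)\prod_{v\notin\gamma}(s-d_v).
\end{equation}
The degree of $\Omega$ is less than $M$. Similarly, since deleting $o$ leaves an acyclic graph, for each input $i$ we have
\begin{equation}\label{eq:num}
N_{oi}(s)=\sum_\pi\omega(\pi)\prod_{v\notin\pi}(s-d_v),
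\end{equation}
where $\pi$ ranges over the simple paths from $i$ to $o$. (If $i=o$, there is only the trivial path.) None of these paths contains any $b_k$.

\subsection{The reduced gauge space}

\begin{lemma}\label{lem:h}
For the graph of Definition \ref{def:graph} and generic $A\in\cA$, the matrices $E_{\ell q_1},\ldots,E_{\ell q_m}$ form a basis of $\fh(A)$.
\end{lemma}
\begin{proof}
The only edge into $q_j$ comes from $p_j$, and the only edge out of $\ell$ goes to $o$. Therefore,
\begin{equation}\label{eq:comm}
[E_{\ell q_j},A]=A_{q_jp_j}E_{\ell p_j}+(d_{q_j}-d_\ell)E_{\ell q_j}-A_{o\ell}E_{oq_j},
\end{equation}
which lies in $\cA$. Since $q_j\notin\In$ and $\ell\notin\Out$, we have $E_{\ell q_j}\in\fh(A)$.

For the converse, fix an input $i$. We may assume that $A$ is regular, that the $d_v$ are distinct, and that all edge entries are nonzero. By \eqref{eq:num}, $N_{oi}$ is the product of $\prod_k(s-d_{b_k})$ with a nonzero polynomial that does not involve the $d_{b_k}$. So we may also assume that each $d_{b_k}$ is a simple root of $N_{oi}$. Let $X\in\fh(A)$. By Lemma \ref{lem:gauge}, the derivative of $N_{oi}$ along $[X,A]$ is zero. The same is then true of its simple roots, and so the diagonal entries of $[X,A]$ at the $b_k$ vanish.

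Next we normalise $X$. The edges of $\gamma_0$ other than $\ell\to o$, together with the edges $p_j\to q_j$, form a spanning tree $S$ rooted at $o$. For diagonal $D$ we have $[D,A]_{vw}=(D_{vv}-D_{ww})A_{vw}$, so we can choose a diagonal $D$ for which $[X-D,A]$ vanishes on the edges of $S$. By \eqref{eq:comm}, we can then choose scalars $x_j$ so that
\[
X':=X-D-\sum_jx_jE_{\ell q_j}
\]
has a commutator $\delta:=[X',A]\in\cA$ which vanishes both on $S$ and on the edges $q_j\to o$. These modifications do not affect the diagonal of the commutator, so the diagonal entries of $\delta$ at the $b_k$ are zero. We claim that $\delta=0$.

Denote differentiation along $\delta$ by a dot. Since $\delta$ is a commutator with $A$, we have $\dot\chi=0$, and hence
\[
\dot\Omega(s)=\dot\Pi(s)=-\sum_v\delta_{vv}\prod_{w\neq v}(s-d_w).
\]
The right side vanishes at the $M$ points $d_{b_k}$, whereas the left side has degree less than $M$. So both sides are zero. Evaluating at each $d_v$ shows that the entire diagonal of $\delta$ vanishes. Dividing $\dot\Omega=0$ by $\Pi$ and using \eqref{eq:chi}, we now obtain
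\[
\sum_\gamma\frac{\dot\omega(\gamma)}{\prod_{v\in\gamma}(s-d_v)}=0.
\]
Here $\dot\omega(\gamma_j'')=0$, because $\delta$ vanishes on every edge of $\gamma_j''$. Among the other cycles, only $\gamma_j'$ contains $q_j$ and only $\gamma_0$ contains $z$. The poles at $d_{q_j}$ and $d_z$ therefore give $\dot\omega(\gamma_j')=\dot\omega(\gamma_0)=0$. The poles at $d_{p_m},\ldots,d_{p_1}$, taken in this order, then give $\dot\omega(\gamma_j)=0$ for every $j$. The only edge of $\gamma_0$ outside $S$ is $\ell\to o$, so $\delta_{o\ell}=0$. It follows from $\gamma_j$ and $\gamma_j'$ that $\delta_{\ell p_j}=\delta_{\ell q_j}=0$, which proves the claim.

Thus, $X'$ commutes with $A$. It also satisfies $X'e_i=-D_{ii}e_i$, and $e_i$ is cyclic, so $X'$ is a scalar matrix. Comparing off-diagonal entries yields $X=\sum_jx_jE_{\ell q_j}$.
\end{proof}

The following result completes the proof of Theorem (A).

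\begin{theorem}\label{thm:sharp}
For the graph of Definition \ref{def:graph}, we have $\df(L)=0$ and $\df(L-\{\ell\})=m$.
\end{theorem}
\begin{proof}
Let $X=\sum_jx_jE_{\ell q_j}$. No $q_j$ is a terminal, so $rX$ vanishes on $T$ for every row $r$. Hence
\begin{equation}\label{eq:thetaG}
\Theta_L(X,w)=-\Big(\big(w+c_\ell\textstyle\sum_jx_je_{q_j}\T\big)R\Big)\Big|_T.
\end{equation}
Set $\Lambda=L\cup\{q_1,\ldots,q_m\}$. By Lemma \ref{lem:h}, the map $\Theta_L$ is generically injective provided that the $\Lambda\times T$ submatrix of $R$ is invertible for at least one pair $(A,t)$.

For each terminal $v$, follow $\gamma_0$ from $v$ to $\mu(v)$, and continue to $q_j$ if $\mu(v)=p_j$. These paths, some of which may be trivial, are vertex-disjoint and join $T$ to $\Lambda$. Take $t=1$, and let $A$ have entry $1$ on their edges and $0$ elsewhere. Then $A$ is nilpotent, and the $\Lambda\times T$ submatrix of $R=\sum_kA^k$ is a permutation matrix. So $\df(L)=0$ by Propositions \ref{prop:min} and \ref{prop:theta}.

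Now put $L'=L-\{\ell\}$. If $L'$ is nonempty, then \eqref{eq:thetaG} holds for $\Theta_{L'}$ with $c_\ell=0$, and its kernel contains $\fh(A)\oplus0$. If $L'$ is empty, then all of $\fh(A)$ satisfies the conditions in Proposition \ref{prop:theta}(2). In both cases $\df(L')\geq m$, and equality follows from Corollary \ref{cor:upper}.
\end{proof}

\section{Observed Leaks}\label{sec:obs}

We return to an arbitrary strongly connected graph. The construction above relied on the contribution of row $\ell$ of $X$ to the term $cXR$. When $\ell$ is an output, this row is zero. Here are the two parts of Theorem (B), the first in a slightly stronger form.

\begin{proposition}\label{prop:feedback}
Let $\ell\in L\cap\Out$. If $\ell$ is an input or has an edge to an input, then
\[
\df(L-\{\ell\})\leq\df(L).
\]
\end{proposition}
\begin{proof}
By hypothesis, there is an input $i$ with $E_{i\ell}\in\cA$. Choose an $L$-balance $(A,t,r)$ at which $\dim K_L=\df(L)$, put $c=r(t-A)$, and define
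\[
A':=A+\frac{c_\ell}{r_i}E_{i\ell}.
\]
Then $r(t-A')=c-c_\ell e_\ell\T$, so $(A',t,r)$ is an $(L-\{\ell\})$-balance. Every matrix $X$ with $Xe_i=0$ and $e_\ell\T X=0$ satisfies $XE_{i\ell}=E_{i\ell}X=0$, and hence $[X,A']=[X,A]$. It follows that
\[
K_{L-\{\ell\}}(A',t,r)\subset K_L(A,t,r),
\]
and Proposition \ref{prop:min} gives the result.
\end{proof}

\begin{proposition}\label{prop:single}
Suppose that $\ell\in\Out$ and $\Out-\In\subset\{\ell\}$. If $\df(\{\ell\})=0$, then $\df(\varnothing)=0$.
\end{proposition}
\begin{proof}
Choose a generic $\{\ell\}$-balance $(A,t,r)$, so that $A$ is regular and $\Theta_{\{\ell\}}$ is injective. For $X\in\fh(A)$ we have $cX=0$, and $rX$ vanishes at every terminal other than $\ell$. Therefore, the functional $X\mapsto rXe_\ell$ is injective on $\fh(A)$. So either $\fh(A)$ is zero, or it is spanned by a matrix $X$ with $Xe_\ell\neq0$.

In the first case, let $u$ be any left eigenvector of $A$. In the second, choose a left eigenvector $u$ with $uXe_\ell\neq0$; this is possible because the left eigenvectors span. If $\lambda$ is the eigenvalue of $u$, then $(A,\lambda,u)$ is a $\varnothing$-balance, and $K_\varnothing(A,\lambda,u)=0$ by Proposition \ref{prop:theta}(2). Now apply Proposition \ref{prop:min}.
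\end{proof}

\section{Safe Placements}\label{sec:class}

We conclude by recording the two classifications promised in the Introduction.

\begin{corollary}
Consider a placement with a single output $o$.
\begin{enumerate}
\item If there is a single input $i$, then the placement is unsafe if and only if $i\neq o$, $L=\{\ell\}$ and $\ell\neq o$.
\item If $L=\{\ell\}$, then the placement is safe if and only if $\ell=o$ or $\In=\{o\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
We prove (2) first. The case $\ell=o$ is Proposition \ref{prop:single}. If $\ell\neq o$, then Theorem (A) says that the placement is safe if and only if $|T|=1$. For (1), we have $|T|\leq2$, so every placement with $|L|\geq2$ is safe by Corollary \ref{cor:upper}. The remaining placements are covered by (2).
\end{proof}

The placements which our results leave undecided are those satisfying all three of the conditions
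\[
\ell\in\Out-\In,\qquad |L|<|T|,\qquad \max\big(|L|,\,|\Out-\In|\big)\geq2.
\]
We do not know whether any of them is unsafe. By Proposition \ref{prop:feedback}, a graph exhibiting such a failure could not contain an edge from $\ell$ to an input.

\begin{thebibliography}{GHMS19}

\bibitem[B\AA70]{BA} R. Bellman and K. J. \AA str\"om. On structural identifiability. {\em Math. Biosci.} 7 (1970).

\bibitem[BD16]{BD} J. A. Baaijens and J. Draisma. On the existence of identifiable reparametrizations for linear compartment models. {\em SIAM J. Appl. Math.} 76 (2016).

\bibitem[BM22]{BM} C. Bortner and N. Meshkat. Identifiable paths and cycles in linear compartmental models. {\em Bull. Math. Biol.} 84 (2022). arXiv:2010.07203.

\bibitem[CJS$^+$21]{CJSSS} P. Chan, K. Johnston, A. Shiu, A. Sobieska and C. Spinner. Identifiability of linear compartmental models: the impact of removing leaks and edges. arXiv:2102.04417.

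\bibitem[GHMS19]{GHMS} E. Gross, H. A. Harrington, N. Meshkat and A. Shiu. Linear compartmental models: input-output equations and operations that preserve identifiability. {\em SIAM J. Appl. Math.} 79 (2019). arXiv:1808.00335.

\bibitem[Gog24]{Gog} N. Gogishvili. Database for identifiability properties of linear compartmental models. arXiv:2406.16132.

\bibitem[GOS19]{GOS} S. Gerberding, N. Obatake and A. Shiu. Identifiability of linear compartmental models: the effect of moving inputs, outputs, and leaks. arXiv:1910.13549.

\bibitem[GW74]{GW} K. Glover and J. C. Willems. Parametrizations of linear dynamical systems: canonical forms and identifiability. {\em IEEE Trans. Automat. Control} 19 (1974).

\bibitem[MS14]{MS} N. Meshkat and S. Sullivant. Identifiable reparametrizations of linear compartment models. {\em J. Symbolic Comput.} 63 (2014).

\bibitem[MS25]{survey} N. Meshkat and A. Shiu. Structural identifiability of compartmental models: recent progress and future directions. arXiv:2507.04496.

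\bibitem[MSE15]{MSE} N. Meshkat, S. Sullivant and M. Eisenberg. Identifiability results for several classes of linear compartment models. {\em Bull. Math. Biol.} 77 (2015).

\bibitem[OPT23]{OPT} A. Ovchinnikov, G. Pogudin and P. Thompson. Input-output equations and identifiability of linear ODE models. {\em IEEE Trans. Automat. Control} 68 (2023).

\bibitem[vdW91]{vdW} J. W. van der Woude. A graph-theoretic characterization for the rank of the transfer matrix of a structured system. {\em Math. Control Signals Systems} 4 (1991).

\bibitem[WL81]{WL} E. Walter and Y. Lecourtier. Unidentifiable compartmental models: what to do? {\em Math. Biosci.} 56 (1981).

\end{thebibliography}

\end{document}
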